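\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\varopt}{\textnormal{\textsc{VarOpt}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\title{Sampling Ordered Keys: \\ A Short Proof of the Optimal Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of ordered keys is most useful when it is accurate both on intervals
and on arbitrary subsets. Cohen, Cormode and Duffield determined how far these
aims are compatible: a variance optimal (\varopt) sample can represent every
interval to within two keys, and no smaller constant works for all inputs.

We give a short, self-contained proof of their theorem. The main simplification
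is in the lower bound. When every key has probability $1/m$, a large \varopt\
sample is likely to meet every residue class modulo $m$, and any set that does
so has discrepancy at least $2-2/m$. The upper bound is a single induction on
the number of keys, using the known pairwise rounding step.
\end{abstract}

\section{Introduction}

Suppose that a long, time-ordered log is to be replaced by a sample of its
records. The questions that will be put to the sample are not yet known. Many
will concern a stretch of consecutive records, so the sample should be evenly
spread. Others will cut across the order, so its regularity should not cause
whole families of records to be missed together.

\begin{example}\label{eg:log}
A log has one record per hour, and there is room to keep one record in $24$. We
could pick a random hour and keep that hour of every day. Each time interval
then receives its fair share of the sample, to within one record. But a query
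about the traffic at noon sees either all of the relevant records or none.
\end{example}

This scheme is {\em systematic sampling}~\cite{Madow}. Independent (Poisson)
sampling has the opposite merits: it obeys tail bounds on every subset, but its
error on an interval grows with the interval. \varopt\
sampling~\cite{Chao,CDKLT} keeps the tail bounds and fixes the sample size,
while leaving much freedom in the choice of distribution. Cohen, Cormode and
Duffield~\cite{CCD} used this freedom to make samples respect the structure of
the keys. For ordered keys, their Theorem~1 says that the best achievable bound
on the discrepancy of intervals is $2$.

The positive half of that theorem rests on a well-studied operation, which moves
probability between two keys until one of them is decided. This is the pivotal
method of Deville and Till\'e~\cite{DT} and the dependent rounding of
Srinivasan~\cite{Sri}. It is applied along nested families of sets
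in~\cite{BSS,CCD}, and its ordered version is studied further
in~\cite{Chauvet,NSW}. It can be analyzed by a supermartingale
calculation~\cite{CVZ}, or by concavity, as in pipage rounding~\cite{AS,HO}.

For the negative half, the only earlier argument we know is that of~\cite{CCD}.
It takes many keys of equal small probability and exposes the sampled keys from
left to right. It confines each one to a window, argues that each gap can be
slightly short, and accumulates these deficits into a contradiction. This needs
a bound on conditional inclusion probabilities that \varopt\ samples do not
satisfy in general (see Appendix~\ref{app:earlier}).

\subsection{Our Contributions}

We prove both halves from the definitions, without relying on any of the results
above.

\begin{itemize}
\item For the lower bound, we show that the tension in Example~\ref{eg:log} is
the whole explanation. A \varopt\ sample of a long log is likely to contain every
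hour of the day, and this alone forces a large discrepancy on some interval. The
proof is a union bound followed by a count of distinct integers, with no
conditioning or iteration. The hard inputs are of the kind used in~\cite{CCD};
the argument by residue classes is, to our knowledge, new.

\item For the upper bound, we give one induction that deletes a key at each
step. It replaces the explicit algorithms, the transitivity lemma and the range
invariant of~\cite{CCD}, and also gives their bound for hierarchies. Here only
the arrangement is ours: the rounding step and the use of concavity come from
the works cited above.
\end{itemize}

\para{Strength of the bounds.}
The upper bound is strict. The lower bound holds with probability tending to $1$
as the sample grows, and gives the exact optimum for its inputs. It also holds
under pairwise negative correlation alone (Appendix~\ref{app:pairs}).

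\section{Samples and product bounds}\label{sec:defs}

The keys are $[n]=\{1,\ldots,n\}$. An input consists of weights $w_i\ge0$ and an
integer sample size $s$. These determine probabilities $p_i=\min\{1,w_i/\tau\}$,
where the threshold $\tau$ is chosen to make $\sum_i p_i=s$. We identify a random
sample $S\subseteq[n]$ with its indicator vector $X$, and write
$x(R)=\sum_{i\in R}x_i$ for any vector $x$.

\para{\varopt\ samples.}
Following~\cite{CCD}, the sample is \varopt\ if $\E[X]=p$, if $|S|=s$ always, and
if every set of keys $J$ satisfies
\[
\text{(I)}\quad \Pr[J\subseteq S]\le\prod_{i\in J}p_i,
\qquad\qquad
\text{(E)}\quad \Pr[J\cap S=\emptyset]\le\prod_{i\in J}(1-p_i).
\]
Call $F$ a {\em product function} if $F(x)=\prod_{i\in J}x_i$ or
$F(x)=\prod_{i\in J}(1-x_i)$ for some $J$. Then (I) and (E) together say that
\begin{equation}\label{eq:product}
\E[F(X)]\le F(p)\qquad\text{for every product function }F.
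\end{equation}
Taking $F(x)=x_i$ and $F(x)=1-x_i$ shows that \eqref{eq:product} already implies
$\E[X]=p$.

\para{Discrepancy.}
The discrepancy of $S$ on a set $R$ is $|X(R)-p(R)|$. Given a family $\cR$ of
{\em ranges}, the {\em maximum range discrepancy} $\Delta$ of a distribution is
the largest such value over all $R\in\cR$ and all samples of positive
probability.

\section{One dimensional structures}

\para{Hierarchies.}
A family of ranges is a {\em hierarchy} if any two of its members are nested or
disjoint. In the next lemma, the sum of the $p_i$ need not be an integer.

\begin{lemma}\label{lem:hier}
For every hierarchy $\cR$ on $[n]$ and every $p\in[0,1]^n$, there is a random
$X\in\{0,1\}^n$ that satisfies \eqref{eq:product} and always has
$|X(R)-p(R)|<1$ for all $R\in\cR$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, toss a coin of bias $p_1$. For $n\ge2$, add
$[n]$ to $\cR$, and take two keys $a,b$ from a smallest range that has at least
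two keys. Every range with at least two keys then contains both $a$ and $b$, or
neither.

The points $p+t(e_a-e_b)$ that lie in $[0,1]^n$ form a segment through $p$,
possibly of length zero. Pick one of its ends, $q$, at random so that $\E[q]=p$.
Since $q$ is an end, $q_c\in\{0,1\}$ for some $c\in\{a,b\}$. Set $X_c=q_c$, and
draw the other $n-1$ entries by induction, with probabilities $q_i$ and ranges
$R\setminus\{c\}$.

Along the segment, a product function $F$ is either affine in $t$ or a
nonnegative multiple of a quadratic with leading term $-t^2$. So it is concave,
and
\[
\E[F(X)]\le\E[F(q)]\le F(p),
\]
by the induction hypothesis and $X_c=q_c$, and then by Jensen's inequality. This
is \eqref{eq:product}.

If a range $R$ has at least two keys, then $q(R)=p(R)$, so
$X(R)-p(R)=X(R\setminus\{c\})-q(R\setminus\{c\})$ has absolute value less than
$1$ by induction. If $R=\{i\}$, then $|X_i-p_i|<1$ because $X_i$ is a $0/1$
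variable with mean $p_i$.
\end{proof}

\para{Order structures.}
When the ranges are all the intervals of $[n]$, they overlap without nesting, and
the best constant doubles.

\begin{theorem}[Theorem 1 of \cite{CCD}]\label{thm:main}
Let the ranges be the intervals of $[n]$.
\begin{enumerate}
\item[(i)] Every input has a \varopt\ distribution with $\Delta<2$.
\item[(ii)] For each $\delta<2$, there is an input on which every \varopt\
distribution has $\Delta>\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
The prefixes of $[n]$ form a hierarchy, so Lemma~\ref{lem:hier} gives a sample
that satisfies \eqref{eq:product} and has discrepancy less than $1$ on each
prefix. In particular the integers $|S|$ and $s$ differ by less than $1$, so they
are equal and the sample is \varopt. An interval is a difference of two prefixes
(one possibly empty), so its discrepancy is less than $2$.
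\end{proof}

\section{Lower bound on discrepancy}\label{sec:lower}

Take $n=ms$ keys of equal weight, where $m\ge2$, so that every $p_i=1/m$. On this
input, a systematic sample is a single residue class modulo $m$. The next lemma,
which involves no randomness, concerns samples at the other extreme.

\begin{lemma}\label{lem:residues}
If $S$ meets every residue class modulo $m$, then it has discrepancy at least
$2-2/m$ on some interval.
\end{lemma}

\begin{proof}
For $0\le k\le n$, let $D(k)=m\,|S\cap[k]|-k$. For $j<k$, the discrepancy on the
interval $(j,k]$ is $|D(k)-D(j)|/m$, so it suffices to find two values of $D$
that are at least $2m-2$ apart.

Since $D(k)\equiv-k\pmod m$, the function $D$ takes at least $m$ distinct integer
values on $S$. Hence $D(b)-D(a)\ge m-1$ for some $a,b\in S$. As $a$ is sampled,
we also have $D(a)-D(a-1)=m-1$. Adding gives $D(b)-D(a-1)\ge2m-2$.
\end{proof}

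\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Each residue class contains $s$ keys, so by (E) a \varopt\ sample misses it with
probability at most $(1-1/m)^s$. By the union bound and
Lemma~\ref{lem:residues},
\begin{equation}\label{eq:lower}
\Pr[\text{some interval has discrepancy at least }2-2/m]\ \ge\ 1-m(1-1/m)^s .
\end{equation}
Choose $m$ with $2-2/m>\delta$, and then $s$ large enough to make the right side
positive.
\end{proof}

\begin{example}
Let $m=s=3$. The sample $S=\{1,5,9\}$ meets all three classes, and $D$ takes the
values $2,1,0$ on it. With $b=1$ and $a=9$, the proof of
Lemma~\ref{lem:residues} finds the interval $\{2,\ldots,8\}$. This holds one
sampled key against an expectation of $7/3$, a discrepancy of $4/3$. By
\eqref{eq:lower}, every \varopt\ distribution on this input incurs a discrepancy
at least this large with probability at least $1/9$.
\end{example}

\section{Concluding Remarks}

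The two halves of the proof meet exactly on the inputs of
Section~\ref{sec:lower}. There, the prefix discrepancies of the sample in part
(i) are multiples of $1/m$ below $1$, so that sample has $\Delta\le2-2/m$. The
optimal \varopt\ discrepancy is therefore precisely $2-2/m$ whenever
$m(1-1/m)^s<1$, and in particular whenever $s\ge m\ln m$.

The lower bound applies (E) to just $m$ sets, and uses neither (I) nor the fixed
sample size. Any scheme that stays below $2-2/m$ on this input must leave a whole
residue class unsampled in every outcome.

\appendix

\section{The earlier lower bound argument}\label{app:earlier}

Write $i_1<i_2<\cdots$ for the sampled keys. The proof in~\cite{CCD} tracks how
far $p([i_j])$ drifts from $j$. Up to sign and scale, this is our $D(i_j)$. To
force a drift, that proof asserts that
\[
\Pr[i_{j+1}=h\mid i_1,\ldots,i_j]\le p_h .
\]
This is not a consequence of the \varopt\ conditions. A uniformly random pair
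from four keys is \varopt\ with all $p_i=1/2$, yet given $i_1=3$, it has $i_2=4$
with probability $1$. So the step would need a separate justification.
Section~\ref{sec:lower} avoids it by using only the unconditional bound (E).

\section{Pairwise negative correlation}\label{app:pairs}

Part (ii) of Theorem~\ref{thm:main} holds for all samples with $\E[X]=p$ and
$\E[X_iX_j]\le p_ip_j$ for $i\ne j$. On the input of Section~\ref{sec:lower}, the
number of sampled keys in a residue class then has mean $s/m$ and variance at
most $(s/m)(1-1/m)$. By Chebyshev's inequality, it is zero with probability at
most $(m-1)/s$. So \eqref{eq:lower} holds with right side $1-m(m-1)/s$, which is
positive for $s=m^2$.

\end{document}
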